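\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Equations for a reducible relative stable morphism]
{Local equations and the multiplicity of a reducible relative stable morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35 (primary), 14D20 (secondary)}
\keywords{Relative Gromov--Witten invariants, stable maps, multiplicities.}

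\begin{document}

\begin{abstract}
Let $D$ be a smooth divisor on a smooth surface $Z$, and let $C_1,C_2$ be
immersed rational curves with $(K_Z+D).C_i=0$, fully tangent to $D$ at a common
point $P$. Put $m=\min\{D.C_1,D.C_2\}$. Takahashi proved that if
$(C_1.C_2)_P=m$, then $C_1\cup C_2$ defines an isolated point of length $m$ in
the moduli space of relative stable morphisms. We give a short proof. Near this
point the moduli space is cut out by $D.(C_1+C_2)$ explicit equations in the
space of ordinary stable maps, and the length follows from a tangent space
computation and Krull's height theorem.
\end{abstract}

\maketitle

\section{Introduction}

A Gromov--Witten invariant can be compared with an actual number of curves only
when the contributions of degenerate curves are known. Consider a smooth complex
surface $Z$ with a smooth divisor $D$. A proper integral curve $C$ is a
\emph{rational curve with full tangency to $D$} if the normalization of
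$C\setminus D$ is $\bA^1$. When $(K_Z+D).C=0$, such curves are counted virtually
by J.~Li's moduli space of relative stable morphisms (\cite{L1}, \cite{L2}).

Multiple covers are one source of degenerate contributions. If $C$ is immersed
and $D.C=m$, its $k$-fold covers contribute
$M_m[k]=k^{-2}\binom{k(m-1)-1}{k-1}$ by \cite[Proposition 6.1]{GPS}.
Reducible curves are another.

\begin{example}\label{ex}
Let $D\subset\PP^2$ be a general cubic and $P$ a flex. The tangent line at $P$
is fully tangent to $D$ there, and so are two nodal cubics. The union of the line
with either cubic appears in the moduli space of degree $4$ (\cite[\S4]{T}).
\end{example}

We give a new proof of the following result, the main theorem of \cite{T}.

\begin{theorem}[Takahashi]\label{main}
Let $Z$ be a smooth surface and $D\subset Z$ a smooth divisor. Write $\fM_\beta$
for the stack of genus $0$ relative stable morphisms of class $\beta$ fully
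tangent to $D$. For $i=1,2$ let $C_i$ be a curve of class $\beta_i$, and put
$d_i=D.C_i$. Suppose that
\begin{enumerate}
\item each $C_i$ is rational with full tangency to $D$,
\item $(K_Z+D).\beta_i=0$,
\item $C_1$ and $C_2$ meet $D$ at the same point $P$, and
\item the normalization maps $f_i\colon\PP^1\to C_i\subset Z$ are immersions,
and $(C_1.C_2)_P=\min\{d_1,d_2\}$.
\end{enumerate}
Then exactly one point $[f]$ of $\fM_{\beta_1+\beta_2}$ has image $C_1\cup C_2$
in $Z$. It is isolated, of multiplicity $\min\{d_1,d_2\}$. More precisely, it has
no nontrivial automorphisms and its local ring is
$\CC[s]/(s^{\min\{d_1,d_2\}})$.
\end{theorem}

The proof in \cite{T} expands a deformation of $f$ in power series on several
charts and solves the gluing and predeformability conditions order by order.
Choi, van Garrel, Katz and Takahashi \cite[Theorem 1.14]{CGKT} proved the
analogue for stable log maps, whose moduli space is different, also by a long
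calculation with infinitesimal families.

Our proof constructs no deformation of higher order. Put $\beta=\beta_1+\beta_2$
and $d=d_1+d_2$, and assume $d_1\le d_2$. The space $\Mbar_{0,1}(Z,\beta)$ of
ordinary stable maps has dimension at least $d$. Using a partial fraction
identity, we show that $\fM_\beta$ is locally cut out in it by $d$ equations.
The last equation is
\[
c_1\mu_1^{d_1}=c_2\mu_2^{d_2},
\]
where the $c_i$ are units and $\mu_1,\mu_2$ smooth the two nodes of the domain.
The other $d-1$ equations leave a germ of positive dimension, and the last one
vanishes to order at least $d_1$. Hence the length is at least $d_1$. The
opposite inequality needs only first order deformations.

Several ingredients come from earlier work. The shape of $f$, its description by
the parameters $\mu_i$, and the idea of bounding the length from above by means
of the first order ratio $\mu_1:\mu_2$ are due to Takahashi \cite{T}. We prove
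what we need of them, and obtain the ratio by a shorter argument. Imposing
tangency inside the space of ordinary stable maps goes back to Vakil \cite{V} and
Gathmann \cite{G1}, and producing deformations by counting equations is Mori's
method (see \cite[II.1]{K}). The new step is the scheme-theoretic presentation in
Proposition \ref{equations}, which makes that method applicable.

In \S2 we recall the definitions and the standard dimension estimate for stable
maps. Theorem \ref{main} is proved in \S3, without using any result of \cite{T}
or \cite{CGKT}. In \S4 we return to Example \ref{ex}.

\section{Relative stable morphisms}

We spell out the definitions of \cite[\S\S2 and 4]{L1} for the Deligne--Mumford
stack $\fM_\beta$, with $d=D.\beta>0$. Li takes $Z$ projective and $D$ connected,
but our arguments use neither assumption.

\subsection{Points of the moduli space}

The expanded target $Z[n]_0$ is a chain $\Delta_1\cup\dots\cup\Delta_n\cup Z$.
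Each $\Delta_k$ is a copy of $\PP(\cO_D\oplus N_{D/Z})$, glued to its neighbors
along its two distinguished sections, and $\Delta_n$ is glued to $Z$ along $D$.
The boundary $D[n]_0$ is the remaining section of $\Delta_1$, or $D$ if $n=0$.
There is a projection $\varphi\colon Z[n]_0\to Z$, and $\bG_m^n$ acts by
rescaling the fibers of the $\Delta_k$.

A point of $\fM_\beta$ is given by a nodal tree $X$ of projective lines, a smooth
point $Q\in X$, and a morphism $f\colon X\to Z[n]_0$ with $\varphi\circ f$ of
class $\beta$. These are taken up to isomorphism of $(X,Q)$ and rescaling, and
must satisfy the following conditions.
\begin{itemize}
\item[(a)] $f^*D[n]_0=dQ$.
\item[(b)] Any point of $X$ over the double locus of $Z[n]_0$ is a node. Its
branches map to the two adjacent components and have equal contact orders with
the double locus.
\item[(c)] The automorphism group is finite.
\end{itemize}
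Call $Q$ and the nodes \emph{special points}. Call a component of $X$
\emph{trivial} if it covers a fiber of some $\Delta_k$ and has only two special
points, so that the covering has the form $z\mapsto z^m$. By (c), a component
contracted by $f$ has at least three special points, and every $\Delta_k$
receives a component that is not trivial.

\subsection{Infinitesimal deformations}

Only the case $n=1$ will be needed. Throughout, $A$ is an Artinian local
$\CC$-algebra with residue field $\CC$. Let $\sigma$ be a section of $\cO_Z(D)$
defining $D$. Complete the total space of $\cO_Z(-D)$ to a $\PP^1$-bundle, with
tautological fiber coordinate $w$. For $t\in\fm_A$, the equation $\sigma w=t$
defines a scheme $Z[1]_t$ over $A$, with boundary $\{w=\infty\}$. It is the
pullback of Li's family $Z[1]$, the blow-up of $Z\times\bA^1$ along $D\times0$.
For $u\in A^*$, the rescaling $w\mapsto uw$ identifies $Z[1]_t$ with $Z[1]_{ut}$.

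A deformation of $f\colon X\to Z[1]_0$ over $A$ is a predeformable morphism from
a deformation $(\cX,Q)$ of $(X,Q)$ to some $Z[1]_t$, which extends $f$ and pulls
the boundary back to $dQ$. Thus it consists of a deformation $g\colon\cX\to Z$ of
$\varphi\circ f$ and a pair
\[
t\in\fm_A,\qquad w\in H^0\bigl(\cX,\,g^*\cO_Z(-D)\otimes\cO_\cX(dQ)\bigr)
\]
which gives $f$ on the closed fiber and satisfies two conditions.
\begin{itemize}
\item[(A)] The section $w$ is a generator along $Q$, and $g^*\sigma\cdot w=t$.
\item[(B)] (Predeformability.) Write a node over the double locus as $xz=\mu$,
where $\mu\in\fm_A$ and $x$ is a coordinate on the branch mapping to $Z$. If $m$
is the contact order, then in a local trivialization of $\cO_Z(D)$
\[
g^*\sigma=x^mb,\qquad w=z^mb',\qquad bb'\in A^*,
\]
for some units $b,b'$ of the complete local ring of $\cX$.
\end{itemize}
Condition (B) is independent of the coordinates and of the trivialization
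(\cite[\S2]{L1}). We call $(t,w)$ a \emph{lift} of $g$. Lifts $(t,w)$ and
$(ut,uw)$ with $u\in A^*$ define isomorphic families.

\subsection{Ordinary stable maps}

At each of its points, the stack of one-pointed genus $0$ stable maps to the
surface $Z$ has at least the expected dimension:
\begin{equation}\label{dim}
\dim_{[g]}\Mbar_{0,1}(Z,\beta)\ge -K_Z.\beta .
\end{equation}
Indeed, the stack of one-pointed prestable curves of genus $0$ is smooth of
dimension $-2$, and by \cite[Theorem II.1.7]{K} the choice of a morphism adds at
least $\chi(g^*T_Z)=-K_Z.\beta+2$ to the dimension.

\section{Proof of the main theorem}

We keep the hypotheses of Theorem \ref{main}, with $\beta=\beta_1+\beta_2$,
$d=d_1+d_2$ and $d_1\le d_2$. When $i$ and $j$ occur together, $\{i,j\}=\{1,2\}$.
Note that $C_1\ne C_2$ by (4), and that $C_i$ is smooth at $P$, being unibranch
and immersed there.

\subsection{The relative stable morphism}

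\begin{lemma}\label{point}
There is a unique $[f]\in\fM_\beta$ with image $C_1\cup C_2$. Its target is
$Z[1]_0$, and its domain is a chain $X=X_1\cup X_0\cup X_2$ with nodes
$N_i=X_i\cap X_0$ and with $Q\in X_0$. On $X_i$ it is $f_i$. It maps $X_0$ onto
the fiber of $\Delta_1$ over $P$ by a function $w$ with divisor
$d_1N_1+d_2N_2-dQ$. Neither $f$ nor the stable map $(X,Q,\varphi\circ f)$ has a
nontrivial automorphism.
\end{lemma}

\begin{proof}
Let $f\colon X\to Z[n]_0$ be a point with this image. Intersecting with $D$ shows
that its image cycle is $C_1+C_2$. So two components $X_1,X_2$ map by $f_1,f_2$,
and $\varphi\circ f$ contracts the others. Let $N_i\in X_i$ be the point over
$P$. If $n=0$, then $N_1=N_2=Q$ by (a), although $Q$ is smooth. Hence $n\ge1$.

Let $T$ be the union of the components mapped into
$\Delta_1\cup\dots\cup\Delta_n$. Each of them is contracted by $f$ or covers a
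fiber over $P$. A connected component of $T$ meets the rest of $X$, so by (b) it
contains a curve covering a fiber of $\Delta_n$. By (b) again it contains one
covering a fiber of $\Delta_{n-1}$, and so on, until it reaches $D[n]_0$. It
therefore contains $Q$. Thus $T$ is connected, and $N_1,N_2\in T$ by (b).
Anything outside $X_1\cup T\cup X_2$ would consist of unmarked contracted trees,
each attached at one point, and (c) excludes these.

If $T$ has $r$ components, they carry $2(r-1)+3$ special points in total, and
each carries at least two. So one component $X_0$ has three, and the others are
trivial. Now (c) forces $n=1$. The special points of a trivial component would
then be $Q$ and one of the $N_i$, so it would not meet the rest of $T$. Hence
$T=X_0$. Conditions (a) and (b) give the divisor of $w$, which determines $w$ up
to rescaling. Conversely, the morphism so described satisfies (a) and (b).

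An automorphism of $(X,Q,\varphi\circ f)$ is the identity on $X_1$ and $X_2$ and
fixes three points of $X_0$, so it is the identity. No nontrivial rescaling fixes
$w$. This proves the last assertion, and with it (c).
\end{proof}

\subsection{Preparation}

Take local coordinates $(x,y)$ at $P$ such that $D=\{y=0\}$ and $x$ is a local
coordinate on both $C_1$ and $C_2$. Choose an affine coordinate $x_i$ on $X_i$,
vanishing at $N_i$, with
\begin{equation}\label{normalize}
f_i^*x=x_i+O(x_i^2).
\end{equation}
Let $z_1$ be the coordinate on $X_0$ with values $0,1,\infty$ at $N_1,N_2,Q$, and
put $z_2=1-z_1$. In $(\PP^1)^3$, with coordinates $(x_1,x_2,z_1)$, consider the
family of curves
\begin{equation}\label{curve}
x_1z_1=\mu_1,\qquad x_2z_2=\mu_2,
\end{equation}
with the section $Q=\{z_1=\infty\}$. Its fiber over $\mu_1=\mu_2=0$ is $(X,Q)$.
It is a versal deformation, because it smooths the two nodes independently and
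every locally trivial deformation of $(X,Q)$ is trivial.

Let $\Lambda$ be the complete local ring of $\Mbar_{0,1}(Z,\beta)$ at
$(X,Q,\varphi\circ f)$. By \eqref{dim} and hypothesis (2),
\begin{equation}\label{dimLambda}
\dim\Lambda\ge d.
\end{equation}
As there are no automorphisms, $\Lambda$ carries a universal deformation
$g\colon\cX\to Z$. We regard it as a compatible system of families over the
Artinian quotients of $\Lambda$, so the topological space of $\cX$ is that of
$X$. By versality we may fix, once and for all, an identification of $(\cX,Q)$
with \eqref{curve} for some $\mu_1,\mu_2\in\fm_\Lambda$.

Since $z_1+z_2=1$, the projection $\pi=(x_1,x_2)$ maps $\cX$ to the curve
\[
\cY=\{(x_1-\mu_1)(x_2-\mu_2)=\mu_1\mu_2\}\subset\PP^1\times\PP^1 .
\]
On the closed fiber, $\pi$ contracts $X_0$ to the node of $Y=X_1\cup X_2$. The
equality $\pi_*\cO_\cX=\cO_\cY$ holds there, hence to every order by flatness.
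Since $g(X_0)$ is a point, we get $g=\psi\circ\pi$ for a morphism
$\psi\colon\cY\to Z$.

The line bundles $\psi^*\cO_Z(D)$ and $\cO_\cY(d_1,d_2)$ are isomorphic on $Y$,
and $H^1(\cO_Y)=0$, so they are isomorphic on $\cY$. Fix an isomorphism. Sections
then become functions with poles of order at most $d_i$ along $\{x_i=\infty\}$.
They form a free $\Lambda$-module with basis
\begin{equation}\label{basis}
1,\quad x_1,\dots,x_1^{d_1},\quad x_2,\dots,x_2^{d_2},
\end{equation}
because these restrict to a basis on $Y$. Write $h$ for the function
corresponding to $\psi^*\sigma$, and also for its pullback $g^*\sigma$. Let
$c_i\in\Lambda$ be the coefficient of $x_i^{d_i}$ in $h$, and $\bar c_i\in\CC$
its residue. Full tangency says that
\[
h|_Y=\bar c_1x_1^{d_1}+\bar c_2x_2^{d_2},\qquad \bar c_1\bar c_2\ne0 .
\]
Near the node of $Y$, the function $\psi^*y$ is $h$ times a unit. If $\kappa$ is
the value of this unit at the node, then by \eqref{normalize} the curve $C_i$ is
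given near $P$ by $y=\kappa\bar c_ix^{d_i}+O(x^{d_i+1})$. Hypothesis (4)
therefore gives
\begin{equation}\label{generic}
\bar c_1\ne\bar c_2\quad\text{if } d_1=d_2 .
\end{equation}

\subsection{The equations}

The polynomials $z_1^{d_1}$ and $z_2^{d_2}$ are coprime, so there are complex
polynomials $p_i$ of degree less than $d_i$ with
\[
p_1(z_1)z_2^{d_2}+p_2(z_2)z_1^{d_1}=1 .
\]
Setting $z_i=0$ shows that $p_i(0)=1$. Put
\[
F_i=x_i^{d_i}p_i(z_i),\qquad W=z_1^{d_1}z_2^{d_2}.
\]
Since $x_iz_i=\mu_i$, the function $F_i$ is a monic polynomial of degree $d_i$ in
$x_i$ over $\Lambda$, congruent to $x_i^{d_i}$ modulo $\fm_\Lambda$. By
\eqref{basis} there is a unique expansion
\begin{equation}\label{expansion}
h=c_1F_1+c_2F_2+e_0+\sum_{0<k<d_1}e_{1k}x_1^k+\sum_{0<k<d_2}e_{2k}x_2^k .
\end{equation}
The $d-1$ coefficients $e_0,e_{ik}$ lie in $\fm_\Lambda$. Let $J$ be the ideal
they generate, and put
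\[
I=J+(c_1\mu_1^{d_1}-c_2\mu_2^{d_2}).
\]

\begin{proposition}\label{equations}
The complete local ring of $\fM_\beta$ at $[f]$ is $\Lambda/I$.
\end{proposition}

\begin{proof}
Pull everything back by a local homomorphism $\Lambda\to A$. Since $f$ has no
automorphisms, it suffices to show that $g$ has a lift exactly when $IA=0$, and
that the lift is then unique up to rescaling.

We begin with two observations. First, $W$ is a section of
$g^*\cO_Z(-D)\otimes\cO_\cX(dQ)$, because $z_i=\mu_i/x_i$ near $\{x_i=\infty\}$.
It is a generator on $X_0\setminus\{N_1,N_2\}$. Second, suppose that
$\gamma_1,\gamma_2\in A^*$ satisfy $\gamma_1\mu_1^{d_1}=\gamma_2\mu_2^{d_2}=t$,
and put $H=\gamma_1F_1+\gamma_2F_2$. Then
\[
z_j^{d_j}H=\gamma_ix_i^{d_i}p_i(z_i)z_j^{d_j}+t\,p_j(z_j)
=\gamma_ix_i^{d_i}\bigl(p_i(z_i)z_j^{d_j}+p_j(z_j)z_i^{d_i}\bigr)
=\gamma_ix_i^{d_i}.
\]
As $z_j$ is a unit near $X_i$, this gives
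\begin{equation}\label{model}
HW=t,\qquad\text{and}\qquad H=x_i^{d_i}\cdot\gamma_iz_j^{-d_j}
\ \text{ near } X_i .
\end{equation}

Suppose that $IA=0$. Taking $\gamma_i=c_i$ gives $H=h$. By \eqref{model}, the
pair $(c_1\mu_1^{d_1},W)$ satisfies (A), and it satisfies (B) at $N_i$ with
$b=c_iz_j^{-d_j}$ and $b'=z_j^{d_j}$. On the closed fiber it gives $f$. So it is
a lift.

Conversely, let $(t,w)$ be any lift. By (B), at $N_i$ we have
\[
h=x_i^{d_i}b_i,\qquad w=z_i^{d_i}b_i',\qquad \gamma_i:=b_ib_i'\in A^* .
\]
Then $t=hw=\gamma_i\mu_i^{d_i}$ for both $i$. Form $H$ with these $\gamma_i$.
Define an invertible function $u$ on the complement of the nodes by
\[
u=H/h\ \text{ on } X\setminus X_0,\qquad
u=w/W\ \text{ on } X_0\setminus\{N_1,N_2\}.
\]
These open sets are disjoint, and on each of them $u$ is a ratio of two
generators of one line bundle. By \eqref{model}, on both formal branches at $N_i$
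the function $u$ equals $b_i'z_j^{-d_j}$, which belongs to the complete local
ring. Regularity can be tested after completion, so $u$ extends over the nodes.
As $H^0(\cO_\cX)=A$, we conclude that $u\in A^*$.

Because $hw=t=HW$, both equalities $H=uh$ and $w=uW$ hold on both open sets, and
hence on $\cX$. Comparing $h=u^{-1}H$ with \eqref{expansion} gives $JA=0$ and
$c_i=u^{-1}\gamma_i$. Thus $c_1\mu_1^{d_1}=u^{-1}t=c_2\mu_2^{d_2}$, so $IA=0$.
Moreover $(t,w)$ is the rescaling by $u$ of the lift constructed above.
\end{proof}

\subsection{Tangent space}

In this subsection $A=\CC[\epsilon]/(\epsilon^2)$. We first recall why each
$C_i$ is rigid as a fully tangent curve.

\begin{lemma}\label{rigid}
Let $\psi_i\colon\PP^1_A\to Z$ be a deformation of $f_i$ such that
$\psi_i^*D=d_i\cdot\{x_i=q\}$ for some $q\in\epsilon A$. Then
$\psi_i=f_i\circ\alpha$, where $\alpha$ is an automorphism of $\PP^1_A$ which is
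the identity modulo $\epsilon$ and sends $q$ to $0$.
\end{lemma}

\begin{proof}
After a translation we may assume $q=0$. The deformation then preserves the
divisor $f_i^*D$, so it is given by a section of $f_i^*T_Z(-\log D)$. The
differential
\[
T_{\PP^1}(-N_i)\longrightarrow f_i^*T_Z(-\log D)
\]
vanishes nowhere. Away from $N_i$ this holds because $f_i$ is an immersion, and
at $N_i$ because $f_i^*(dy/y)$ has residue $d_i\neq0$. Its cokernel is thus a
line bundle of degree $-(K_Z+D).\beta_i-1=-1$. So our section comes from a vector
field vanishing at $N_i$, and this vector field defines $\alpha$.
\end{proof}

\begin{lemma}\label{tangent}
Under any local homomorphism $\Lambda/I\to A$ we have $\mu_1/d_1=\mu_2/d_2$. If
moreover $\mu_1=\mu_2=0$, the homomorphism is the zero tangent vector.
\end{lemma}

\begin{proof}
In $A$ we have $\mu_1\mu_2=0$. Hence $\cY$ contains the two lines
$L_i=\{x_j=\mu_j\}$, and $x_i$ is a coordinate on $L_i$. The restrictions
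$\psi_i=\psi|_{L_i}$ deform $f_i$, and they agree where the lines cross:
\begin{equation}\label{cross}
\psi_1(\mu_1)=\psi_2(\mu_2).
\end{equation}
Where $x_i\neq0$, the map $\pi$ identifies $\cX$ with $L_i$, and
$z_j=1-\mu_i/x_i$. So \eqref{model}, with $H=h$, and $\mu_i^2=0$ give
\[
h|_{L_i}=c_ix_i^{d_i}\Bigl(1-\frac{\mu_i}{x_i}\Bigr)^{-d_j}
=c_i(x_i-q_i)^{d_i},\qquad q_i=-\frac{d_j}{d_i}\mu_i .
\]
The two outer expressions are polynomials in $x_i$, so they agree on all of
$L_i$. By Lemma \ref{rigid}, $\psi_i=f_i\circ\alpha_i$ with $\alpha_i(q_i)=0$.
Being the identity modulo $\epsilon$, the automorphism $\alpha_i$ acts on
$\epsilon A$ by a translation. Therefore $\alpha_i(\mu_i)=\mu_i-q_i=(d/d_i)\mu_i$.
By \eqref{normalize}, this is also the $x$-coordinate of $\psi_i(\mu_i)$, and
\eqref{cross} yields $\mu_1/d_1=\mu_2/d_2$.

If $\mu_1=\mu_2=0$, then $\cX=X\times\Spec A$, each $\alpha_i$ fixes $N_i$, and
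$g$ is constant on $X_0\times\Spec A$. Gluing $\alpha_1$ and $\alpha_2$ to the
identity of $X_0\times\Spec A$ identifies $g$ with the trivial deformation.
\end{proof}

\subsection{Conclusion}

Let $B=\Lambda/I$, with maximal ideal $\fn$. By Lemma \ref{tangent}, the classes
of $\mu_1/d_1$ and $\mu_2/d_2$ in $\fn/\fn^2$ are equal and span it. Hence
$s=\mu_1/d_1$ generates $\fn$, and $\mu_2=vs$ with $v\equiv d_2\pmod{\fn}$. The
last generator of $I$ gives
\[
s^{d_1}\bigl(c_1d_1^{d_1}-c_2v^{d_2}s^{d_2-d_1}\bigr)=0\quad\text{in } B.
\]
The second factor is a unit. This is clear if $d_1<d_2$, and follows from
\eqref{generic} if $d_1=d_2$. Thus $B$ is a quotient of $\CC[s]/(s^{d_1})$.

On the other hand, let $\Lambda'=\Lambda/J$, with maximal ideal $\fm$. The ideal
$J$ has $d-1$ generators, so $\dim\Lambda'\ge1$ by \eqref{dimLambda} and Krull's
height theorem. The powers of $\fm$ therefore decrease strictly, and
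$\Lambda'/\fm^{d_1}$ has length at least $d_1$. This ring is a quotient of $B$,
since $c_1\mu_1^{d_1}-c_2\mu_2^{d_2}\in\fm^{d_1}$.

It follows that $B\cong\CC[s]/(s^{d_1})$. By Proposition \ref{equations}, the
point $[f]$ is isolated and has this local ring. Together with Lemma \ref{point},
this proves Theorem \ref{main}. \qed

\section{A flex line and a nodal cubic}

In Example \ref{ex} we have $(d_1,d_2)=(3,9)$, and $\Mbar_{0,1}(\PP^2,4)$ is
smooth of dimension $12$. Here, for instance,
$F_1=x_1^3+9\mu_1x_1^2+45\mu_1^2x_1$. The eleven generators of $J$ cut out a
smooth curve germ, along which $\mu_2=3\mu_1$ to first order. On this germ the
equation $c_1\mu_1^3=c_2\mu_2^9$ defines a point of length $3$.

This is the multiplicity used in the count of \cite[\S4]{T}, where the
contributions in degree $4$ add up to
\[
9\,(M_3[4]+2\cdot3+8)+27\,(M_6[2]+14)+108\cdot16=\frac{36999}{16},
\]
the invariant computed by Gathmann \cite{G2}.

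\end{document}
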